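# The Kuramoto transition for unimodal disorder: concavity, sharp global incoherence, and stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Dai Pra and den Hollander that the self-consistency function of the noisy Kuramoto model is strictly concave for every symmetric unimodal frequency law. We also prove that every solution converges to incoherence for all couplings up to the critical one, together with a sharp counterpart without noise. For Gaussian frequencies and their scale mixtures, we prove that the synchronized state is nonlinearly stable at every supercritical coupling and every positive noise level. No result assumes that the disorder is small.

## 1. The problem and the results

Fix a coupling $K>0$, a noise strength $D\ge0$ and a probability measure $\mu$ on $\mathbb R$. The mean-field Kuramoto equation is

$$
\begin{gathered}
\partial_tf+\partial_\theta\big[(\omega+\operatorname{Im}(he^{-i\theta}))f\big]=D\partial_\theta^2f,\\
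h=KZ,\qquad Z(t)=\iint e^{i\theta}f(t,d\theta,\omega)\,\mu(d\omega).
\end{gathered}\tag{1}
$$

Each $f(t,\cdot,\omega)$ is a probability measure on $\mathbb T=\mathbb R/2\pi\mathbb Z$, and solutions are understood weakly. The *incoherent state* is $f_{\rm inc}=1/2\pi$. With $z_n=\int e^{in\theta}f$, we measure distances in $X=L^2(\mu;H^{-1/2})$:

$$
\|f-\tilde f\|_X^2=\int\sum_{n\ge1}\frac{|z_n-\tilde z_n|^2}{n}\,d\mu .
$$

We call $\mu$ *symmetric unimodal* if it is a mixture of uniform laws on intervals $[-a,a]$, $a\ge0$. This includes every even density that is nonincreasing on $(0,\infty)$. For such $\mu$, the linear stability threshold of incoherence [Sa, SM] is

$$
K_c=2\Big(\int\frac{D\,d\mu(\omega)}{D^2+\omega^2}\Big)^{-1}\quad(D>0).
$$

For $D=0$ and $\mu=g\,d\omega$ it is $K_c=2/(\pi g(0))$.

For $D>0$, let $M_{x,\omega}$ be the stationary probability density of the first line of (1) with constant field $h=x\ge0$. Put

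$$
\Psi(x)=\iint\cos\theta\,M_{x,\omega}(\theta)\,d\theta\,d\mu(\omega).
$$

For symmetric $\mu$, stationary states correspond, up to rotation, to solutions of $r=\Psi(Kr)$.

### Best previous results

**Uniqueness with noise.** The conjecture that $\Psi$ is strictly concave for symmetric unimodal $\mu$ goes back to [DH, H] and is stated as open in [GLP, §2.3]. Pearce [P] proved concavity for $\mu=\delta_0$. Giacomin, Luçon and Poquet [GLP] proved concavity on a bounded interval, and uniqueness, when the disorder is sufficiently small depending on $K$. Concavity can fail for bimodal laws. Munoz [Mu] recently settled a different concavity conjecture, for the Kuramoto mean field game.

**Global incoherence.** For $D=0$, Dietert [D] proved $Z\in L^2(0,\infty)$ for large data when

$$
K<K_{ec}:=2\Big/\int_0^\infty|\hat g| .
$$

For symmetric unimodal $g$, one has $K_{ec}=K_c$ only when $\hat g\ge0$, as for Gaussian and Cauchy laws. (The identification of the two thresholds in [DF, §2] needs this hypothesis.) For example, $K_{ec}<K_c$ when $g\propto(1+\omega^4)^{-1}$, and $K_{ec}=0$ for a uniform law. For $D>0$, I know of global results without disorder [GPP] and for sufficiently strong noise [HX].

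**Stability of synchronization.** With noise, stability is known without disorder [BGP, GPP], for small disorder [GLP], and near the bifurcation [C]. The recent extension [MR] treats a second interaction harmonic without disorder. The noiseless case is treated in [MS, DFG].

### New results

**Theorem A.** *Let $D>0$ and let $\mu$ be symmetric unimodal. Then $\Psi'(x)>0$ and $\Psi''(x)<0$ for all $x>0$. Moreover:*

1. *For $K\le K_c$, the only stationary state is $f_{\rm inc}$.*
2. *For $K>K_c$, there is exactly one other stationary state $f^*$, up to rotation. Its order parameter is continuous and strictly increasing in $K$, and tends to $0$ as $K\downarrow K_c$.*
3. *There is no rotating wave $f(\theta-ct,\omega)$ with $c\ne0$ and $Z\ne0$.*

For arbitrary $\mu$ and $D>0$, define

$$
g_D(\xi)=\frac1\pi\int\frac{D\,d\mu(\omega)}{D^2+(\xi-\omega)^2},\qquad K_*=\frac{2}{\pi\|g_D\|_\infty}.
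$$

For $D=0$, assume $\mu=g\,d\omega$ with $g$ bounded, and put $g_0=g$. Always $K_*\ge K_{ec}$. **For every symmetric unimodal law, $K_*=K_c$.**

**Theorem B.**

1. *If $D>0$ and $K<K_*$, there are $C,c>0$ such that every solution satisfies $\|f(t)-f_{\rm inc}\|_X\le Ce^{-ct}$ for $t\ge1$.*
2. *If $D=0$, $K<K_*$ and $gf(0)\in L^2(\mathbb T\times\mathbb R)$, then $Z\in L^2(0,\infty)$ and $Z(t)\to0$.*
3. *Let $K=K_*$, and suppose that for some $c>0$*
$$
\|g_D\|_\infty-g_D(\xi)\ge \frac{c\,\xi^2}{1+\xi^2}\qquad(\xi\in\mathbb R).\tag{2}
$$
*If $D>0$, every solution converges to $f_{\rm inc}$ in $X$. If $D=0$ and both $gf(0)$ and $\partial_\omega(gf(0))$ are in $L^2$, then $Z(t)\to0$.*

*Condition (2) holds whenever $D>0$ and $\mu$ is symmetric unimodal.*

The threshold is sharp for symmetric unimodal laws, since incoherence is linearly unstable above $K_c$.

**Theorem C.** *Let $D>0$ and $K>K_c$, and let $\mu$ be a mixture of centered Gaussian laws. There are $\varepsilon,c,C>0$ such that, if $\delta=\|f(0)-f^*\|_X\le\varepsilon$, then for some $|\alpha|\le C\delta$,*

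$$
\|f(t)-f^*(\cdot-\alpha)\|_X\le C\delta e^{-ct}\qquad(t\ge0).
$$

This class includes the Gaussian, Cauchy, Laplace, Student and symmetric stable laws. I do not prove Theorem C for all unimodal laws, nor global convergence for $K>K_c$.

### Method and credit

The approach has parallels with that of Degond, Dimarco and Mac [DDM], who derived hydrodynamic equations for rotating self-propelled particles. They freeze the mean field and solve the resulting nonreversible linear problem one frequency at a time. They then replace a missing conservation law by a *generalized collision invariant*: a quantity whose production is proportional to the constraint defining the mean field.

Here the missing structure is a free energy. Theorem B uses a quadratic quantity whose production is fixed by the constraint $h=KZ$. The asymptotic phase in Theorem C is, to first order, a generalized collision invariant. Theorem A concerns their generalized von Mises equilibria, which are our $M_{x,\omega}$. They compensate for the phase lag of these equilibria; we show that the lag of the corresponding susceptibility is monotone in the field.

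The weight $1/n$ in the energy is taken from [D]. Continuation to complex frequencies is familiar from [OA]. Lemma 4 is in the spirit of Sonin's monotonicity argument. Complete monotonicity of Bessel ratios in the squared order goes back to Hartman [Ha].

## 2. The frozen-field system

Let $\mathcal H$ be the space of sequences with $\|y\|^2=\sum_{n\ge1}|y_n|^2/n<\infty$. For a given continuous function $h$ and a complex parameter $\nu$, consider

$$
\frac{\dot y_n}{n}=-(\nu+Dn)y_n+\tfrac12(hy_{n-1}-\bar hy_{n+1})+\phi_n,\qquad n\ge1,\quad y_0=0.\tag{3}
$$

The Fourier coefficients of (1) solve (3) with $\nu=-i\omega$ and $\phi=(h/2,0,0,\dots)$.

**Lemma 1.** *Let $\phi$ be locally bounded in $\mathcal H$, with continuous coordinates. Assume either*

*(a) $\gamma:=D+\operatorname{Re}\nu\ge0$ and $\phi_n=0$ for $n\ge2$; or*

*(b) $D=1$ and $\operatorname{Re}\nu\ge0$.*

*For each $y(0)\in\mathcal H$, there is a unique solution that is locally bounded in $\mathcal H$. It is the coordinatewise limit of the truncated systems with $y_{N+1}=0$, and*

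$$
\|y(T)\|^2+2\int_0^T\sum_n(Dn+\operatorname{Re}\nu)|y_n|^2dt=\|y(0)\|^2+2\operatorname{Re}\int_0^T\sum_n\bar y_n\phi_n\,dt.\tag{4}
$$

*In the two cases, respectively,*

$$
\|y(t)\|\le e^{-\gamma t}\|y(0)\|+\int_0^te^{-\gamma(t-s)}|\phi_1(s)|\,ds,\tag{5}
$$

$$
\|y(t)\|^2\le e^{-t}\|y(0)\|^2+\int_0^te^{-(t-s)}\|\phi(s)\|^2ds.\tag{6}
$$

*If the data have locally bounded norms and their coordinates depend continuously, or holomorphically, on $\nu$, then so does each $y_n(t)$.*

*Proof.* Multiply (3) by $2\bar y_n$, take real parts, and sum over $n\le N$. The terms containing $h$ telescope to $-\operatorname{Re}(\bar h\bar y_Ny_{N+1})$.

For the truncated system this term vanishes. We obtain (4), then (5), and then (6) by using $2|y_n\phi_n|\le n|y_n|^2+|\phi_n|^2/n$. These bounds and a diagonal Arzelà–Ascoli argument give a solution.

For any locally bounded solution, $\sum_NN^{-1}\int_0^T|y_Ny_{N+1}|\,dt<\infty$. The integrated boundary term therefore tends to zero along a subsequence. This proves (4) and uniqueness. Compactness and uniqueness give continuity in $\nu$, and Vitali's theorem gives holomorphy. ∎

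If $z(0,\omega)\in\mathcal H$, the coefficients of $f$ form this unique solution. This is clear for smooth data, and follows in general by mollifying in $\theta$ with $h$ fixed.

If $D>0$, then $f(1,\cdot,\omega)$ has a density bounded uniformly in $\omega$ and in the initial datum. This is standard parabolic smoothing, because the drift is bounded by $K$ in the variable $\theta-\omega t$.

Finally, $h$ is uniformly continuous. Indeed,

$$
|z_1(t)-z_1(s)|\le\min\{2,(|\omega|+D+K)|t-s|\},
$$

and dominated convergence applies.

## 3. Concavity: proof of Theorem A

Rescale time so that $D=1$. We will write $-\Psi''$ as the average of a product to which the following lemma applies.

### 3.1 A positivity lemma

Let $\mathcal A$ be the class of functions $u$ that are holomorphic near $\{\operatorname{Re}\nu\ge0\}$, real for $\nu\geq 0$, and $O(1/|\nu|)$ at infinity in that half-plane. Cauchy's formula applied to $u(\zeta)\big(\frac1{\zeta-\nu}\mp\frac1{\zeta+\nu}\big)$ gives, for $\operatorname{Re}\nu>0$,

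$$
u(\nu)=\frac2\pi\int_0^\infty\frac{\nu\operatorname{Re}u(-i\xi)}{\nu^2+\xi^2}\,d\xi=\frac2\pi\int_0^\infty\frac{\xi\operatorname{Im}u(-i\xi)}{\nu^2+\xi^2}\,d\xi.\tag{7}
$$

**Lemma 2.** *Let $u,v\in\mathcal A$. Suppose that $\operatorname{Re}u(-i\xi)>0$ for $\xi\ge0$ and $\operatorname{Im}v(-i\xi)>0$ for $\xi>0$. Then, for every symmetric unimodal $\mu$,*

$$
\int(uv)(-i\omega)\,d\mu(\omega)>0 .
$$

*Proof.* It suffices to treat the uniform law on $[-a,a]$. If $a=0$, use $u(0)>0$ and $v(0)>0$. The latter follows from the second formula in (7).

For $a>0$, put $\Phi(\nu)=\int_0^\nu uv$. Then

$$
\int_{-a}^a(uv)(-i\omega)\,d\omega=2\operatorname{Im}\Phi(ia).
$$

Insert the first formula of (7) for $u$ and the second for $v$. Integrate from $1$ to a point $\nu$ in the open first quadrant. Since $\Phi(1)$ is real,

$$
\operatorname{Im}\Phi(\nu)=\frac2{\pi^2}\int_0^\infty\!\!\int_0^\infty\operatorname{Re}u(-i\eta)\;\xi\operatorname{Im}v(-i\xi)\;\frac{\arg(\nu^2+\eta^2)-\arg(\nu^2+\xi^2)}{\xi^2-\eta^2}\,d\eta\,d\xi .
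$$

The quotient is nonnegative because $\operatorname{Im}\nu^2>0$. As $\nu\to ia$, it tends to $\pi/(\xi^2-\eta^2)$ on the set $\eta<a<\xi$. Fatou's lemma gives $\operatorname{Im}\Phi(ia)>0$. ∎

### 3.2 The equilibria

Let $I_\nu$ be the modified Bessel function, with $x>0$ and $\operatorname{Re}\nu>-1$. Multiply the recurrence

$$
(\nu+n)I_{\nu+n}=\tfrac x2(I_{\nu+n-1}-I_{\nu+n+1})
$$

by $\overline{I_{\nu+n}}$, take real parts and sum. This gives

$$
\tfrac x2\operatorname{Re}(I_\nu\overline{I_{\nu+1}})=\sum_{n\ge1}(n+\operatorname{Re}\nu)|I_{\nu+n}|^2>0.\tag{8}
$$

In particular $I_\nu(x)\ne0$. Define

$$
z_n^*=\frac{I_{\nu+n}(x)}{I_\nu(x)},\qquad R_\nu(x)=z_1^* .
$$

For $\nu=-i\omega$, the sequence $z^*$ is a stationary solution of the Fourier system with $h=x$. By (5) it is the only one in $\mathcal H$, so it is the coefficient sequence of $M_{x,\omega}$. For symmetric $\mu$ it follows that

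$$
\Psi(x)=\int R_{-i\omega}(x)\,d\mu(\omega).
$$

Primes will denote derivatives in $x$. We have $R_\nu=A_\nu'/A_\nu$, where

$$
A_\nu(x)=\Gamma(\nu+1)(x/2)^{-\nu}I_\nu(x)=\sum_{j\ge0}\frac{(x^2/4)^j}{j!\,(\nu+1)\cdots(\nu+j)} .
$$

As $|\nu|\to\infty$ with $\operatorname{Re}\nu\ge0$, this series gives, locally uniformly in $x$,

$$
R=\frac{x}{2(\nu+1)}+O(|\nu|^{-2}),\qquad R'=\frac1{2(\nu+1)}+O(|\nu|^{-2}),\qquad R''=O(|\nu|^{-2}).\tag{9}
$$

Thus $R,R'\in\mathcal A$, and $\Psi$ may be differentiated twice under the integral. Bessel's equation becomes

$$
R'=1-R^2-\frac{2\nu+1}{x}R.\tag{10}
$$

**Lemma 3.** *For real $\omega$, let $F=F_\omega(x)=|A_{-i\omega}(x)|^2$. Then $F$ is an even power series with nonnegative coefficients, $F(0)=1$, and $(\log F)''>0$. Moreover,*

$$
R_{-i\omega}(x)=\frac{F'}{2F}+\frac{i\omega}{x}\Big(1-\frac1F\Big).\tag{11}
$$

*Proof.* Neumann's product formula [N, 10.32.15] states that

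$$
I_{i\omega}(x)I_{-i\omega}(x)=\frac2\pi\int_0^{\pi/2}I_0(2x\cos\varphi)\cosh(2\omega\varphi)\,d\varphi .
$$

Also $I_0(y)=\frac1\pi\int_0^\pi e^{y\cos\theta}d\theta$. Hence $F$ is the moment generating function of a bounded, symmetric, nonconstant random variable. This gives the stated properties of $F$.

The real part of (11) follows from $R=A'/A$. The imaginary part of (10) reads

$$
(\omega-x\operatorname{Im}R)'=-\frac{F'}F(\omega-x\operatorname{Im}R).
$$

Integrating from $0$ completes the proof. ∎

So $\operatorname{Re}R'_\nu(x)>0$ on the imaginary $\nu$-axis, and hence on the closed right half-plane by the Poisson formula. Together with (9), this shows that

$$
V_\nu(x):=-R_\nu''(x)/R_\nu'(x)
$$

belongs to $\mathcal A$.

### 3.3 The phase of the susceptibility is monotone

**Lemma 4.** *For $x,\omega>0$, we have $\operatorname{Im}V_{-i\omega}(x)>0$.*

*Proof.* Differentiate (10), multiply by $x^2$, and differentiate again. The result is

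$$
R'''+\Big(2R+\frac{2\nu+3}{x}\Big)R''+\Big(2R'+\frac{4R}{x}\Big)R'=0 .
$$

Therefore

$$
V'=V^2-\Big(2R+\frac{2\nu+3}{x}\Big)V+2R'+\frac{4R}x .
$$

Take $\nu=-i\omega$ and set

$$
q=\frac{xF'}F,\qquad L=F-1+q,\qquad \Omega=\frac{2\omega}{xF}.
$$

By (11),

$$
2R+\frac{2\nu+3}x=\frac{3+q}x-i\Omega,\qquad 2R'+\frac{4R}x=\frac{q+xq'}{x^2}+i\Omega\frac Lx .
$$

The real shift $\kappa=V+L/x$ removes the imaginary part of the source term. Using $xL'=qF+xq'$, we find

$$
\kappa'=\kappa^2-(\beta-i\Omega)\kappa+S,\tag{12}
$$

where

$$
\beta=\frac{3+q+2L}{x},\qquad x^2S=L^2+(2+q)L+q+qF+2xq'.
$$

Write $F=\sum c_jx^j$ with $c_j\ge0$. Then

$$
F^2xq'=\tfrac12\sum_{j,l}(j-l)^2c_jc_l\,x^{j+l}.
$$

Thus $F$, $q$, $L$ and $F^2xq'$ are all positive and increasing on $(0,\infty)$. So is $x^2F^2S$. Consequently

$$
m:=\frac{\Omega}{2S}=\frac{\omega xF}{x^2F^2S}>0\qquad\text{satisfies}\qquad\frac{m'}m\le\frac{1+q}x<\beta .
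$$

From (12),

$$
\begin{aligned}
(\operatorname{Im}\kappa)'&=(2\operatorname{Re}\kappa-\beta)\operatorname{Im}\kappa+\Omega\operatorname{Re}\kappa,\\
(|\kappa|^2)'&=(2\operatorname{Re}\kappa-2\beta)|\kappa|^2+2S\operatorname{Re}\kappa .
\end{aligned}
$$

The last terms cancel in the derivative of $E=\operatorname{Im}\kappa-m|\kappa|^2$, leaving

$$
E'+(\beta-2\operatorname{Re}\kappa)E=(\beta m-m')|\kappa|^2\ge0.\tag{13}
$$

As $x\downarrow0$, we have $\kappa=O(x)$, because $R$ is odd and $R'(0)\ne0$. Also $S\ge q/x^2$ and $q/x^2\to F''(0)>0$. Hence $m=O(1/x)$ and $E=O(x)$. The integrating factor of (13) is asymptotic to a positive multiple of $x^3$, so we may integrate from $0$ with no boundary term.

Since $S>0$, equation (12) shows that $\kappa$ cannot vanish on an interval. Thus $E>0$, and $\operatorname{Im}V=\operatorname{Im}\kappa\ge E>0$. ∎

### 3.4 Conclusion

Lemma 3 gives $\Psi'>0$. Lemmas 2 and 4, with $u=R'$ and $v=V$, give

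$$
-\Psi''(x)=\int R'_{-i\omega}(x)\,V_{-i\omega}(x)\,d\mu(\omega)>0 .
$$

We have $\Psi(0)=0$, $\Psi\le1$, and

$$
\Psi'(0)=\frac12\int\frac{d\mu}{1+\omega^2}=\frac1{K_c}.
$$

So $\Psi(x)/x$ decreases continuously and strictly from $1/K_c$ to $0$. Statements 1 and 2 follow by solving $\Psi(x)/x=1/K$ and setting $r=\Psi(x)$.

A rotating wave with speed $c$ and $|h|=x>0$ requires

$$
\int b(\omega-c)\,d\mu(\omega)=0,\qquad b(\omega)=\operatorname{Im}R_{-i\omega}(x).
$$

By (11), $b$ is odd and positive on $(0,\infty)$. For $a,c>0$, we therefore have $b(-c)<0$ and

$$
\int_{-a}^ab(\omega-c)\,d\omega=-\int_{|a-c|}^{a+c}b(\omega)\,d\omega<0 .
$$

Averaging over $a$ excludes $c>0$, and symmetry excludes $c<0$. ∎

## 4. A nonlinear sum rule: proof of Theorem B

In this section $D\ge0$ is arbitrary. If $D>0$, move the time origin to $t=1$, so that $\|z(0)\|_X$ is bounded independently of the solution.

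Freeze the field $h$ of the given solution. Let $\zeta(t,\nu)$ solve (3) with zero initial datum and $\phi=(h/2,0,\dots)$. For $\nu=-i\omega$, this is the response of an initially uniform population. The difference $y=z-\zeta$ solves the homogeneous system with $y(0)=z(0)$, and

$$
Z(t)=\int\zeta_1(t,-i\omega)\,d\mu+e(t),\qquad e(t):=\int y_1(t,\omega)\,d\mu.\tag{14}
$$

### 4.1 The sum rule

Fix $T>0$ and define

$$
\mathcal E=\frac12\int_0^T|h|^2dt,\qquad W(\nu)=\int_0^T\bar h(t)\,\zeta_1(t,\nu)\,dt .
$$

The function $W$ is holomorphic on the half-plane $\gamma=D+\operatorname{Re}\nu>0$ and continuous on its closure. By (4),

$$
\operatorname{Re}W(\nu)\ge2\gamma\int_0^T\sum_n|\zeta_n|^2dt\ge0.\tag{15}
$$

Thus positivity extends a distance $D$ beyond the physical axis $\operatorname{Re}\nu=0$. By Cauchy–Schwarz, (15) gives $\|\zeta_1\|_{L^2}\le\|h\|_{L^2}/(2\gamma)$, and so $|W|\le\mathcal E/\gamma$.

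We use the following form of the Herglotz theorem. If $G$ is holomorphic on $\operatorname{Re}\lambda>0$, with $\operatorname{Re}G\ge0$ and $|G|\le\mathcal E/\operatorname{Re}\lambda$, then $G(\lambda)=\int(\lambda+i\xi)^{-1}d\sigma(\xi)$ for a positive measure $\sigma$ of mass at most $\mathcal E$. Hence

$$
W(\nu)=\int\frac{d\sigma(\xi)}{\nu+D+i\xi},\qquad\sigma\ge0,\qquad\sigma(\mathbb R)\le\mathcal E.\tag{16}
$$

It follows that

$$
\operatorname{Re}\int W(-i\omega)\,d\mu=\pi\int g_D\,d\sigma .
$$

For $D>0$ this is Fubini's theorem. For $D=0$, Stieltjes inversion gives $\pi\,d\sigma=\operatorname{Re}W(-i\xi)\,d\xi$.

Now impose the constraint $h=KZ$. Multiply (14) by $\bar h$, integrate, and take real parts. With $M=\|g_D\|_\infty$, we obtain

$$
\Big(\frac2K-\frac2{K_*}\Big)\mathcal E+\pi M\big(\mathcal E-\sigma(\mathbb R)\big)+\pi\int(M-g_D)\,d\sigma=\operatorname{Re}\int_0^T\bar he\,dt.\tag{17}
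$$

For $K\le K_*$, all three terms on the left are nonnegative. In particular,

$$
\|Z\|_{L^2(0,\infty)}\le\frac{\|e\|_{L^2(0,\infty)}}{1-K/K_*}\qquad(K<K_*).\tag{18}
$$

### 4.2 The contribution of the initial datum

If $D>0$, then (5) gives $|e(t)|\le e^{-Dt}\|z(0)\|_X$.

If $D=0$, we use the half-line energy of [D]. Put $u_n(t,\tau)=\int e^{i\tau\omega}y_ng\,d\omega$, so that $e(t)=u_1(t,0)$ and

$$
\frac1n\partial_tu_n=\partial_\tau u_n+\tfrac12(hu_{n-1}-\bar hu_{n+1}),\qquad u_0=0 .
$$

First truncate the system at $N$ and restrict $g$ to a bounded interval. Then $u_n(t,\cdot)\in H^1(\mathbb R)$. Let $\varphi\ge0$ be a bounded nondecreasing $C^1$ function with bounded derivative. Integration by parts gives

$$
\begin{aligned}
\frac d{dt}\sum_n\frac1n\int_0^\infty|u_n|^2\varphi(t+\tau)\,d\tau
={}&-\varphi(t)\sum_n|u_n(t,0)|^2\\
&-\sum_n\Big(1-\frac1n\Big)\int_0^\infty|u_n|^2\varphi'(t+\tau)\,d\tau .
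\end{aligned}
$$

Integrate in time, let $N\to\infty$, and then remove the frequency cutoff. Fatou's lemma and Plancherel's theorem yield

$$
\int_0^\infty\varphi|e|^2dt\le\sum_n\frac1n\int_0^\infty\varphi(\tau)|u_n(0,\tau)|^2d\tau .
$$

Taking $\varphi=1$ shows that $e\in L^2$ when $gf(0)\in L^2$. If also $\partial_\omega(gf(0))\in L^2$, let $\varphi$ increase to $(1+t)^2$. Then $(1+t)e\in L^2$, so $e\in L^1$.

### 4.3 Subcritical coupling

For $D=0$, (18) gives $Z\in L^2$. Uniform continuity then gives $Z\to0$.

For $D>0$, let $A(t)=\|z(t)\|_X$. Applying (18) from any starting time $s$ gives $\|h\|_{L^2(s,\infty)}\le CA(s)$. By (5), after enlarging $C$,

$$
\sup_{t\ge s}A(t)+\|A\|_{L^2(s,\infty)}\le CA(s).
$$

Therefore

$$
TA(s+T)^2\le C^2\int_s^{s+T}A(t)^2dt\le C^4A(s)^2 .
$$

Taking $T=4C^4$ and iterating proves exponential decay.

### 4.4 Critical coupling

Let $K=K_*$. Since $|h|\le K$ and $e\in L^1$, the right side of (17) is bounded independently of $T$. Choose $\nu=1-D$, so that $\gamma=1$. By (2), (16) and (17),

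$$
\mathcal E-\operatorname{Re}W=\mathcal E-\sigma(\mathbb R)+\int\frac{\xi^2}{1+\xi^2}\,d\sigma\le C .
$$

On the other hand, (15) gives

$$
\mathcal E-\operatorname{Re}W=(\mathcal E-2\operatorname{Re}W)+\operatorname{Re}W\ge\int_0^T\Big(\tfrac12|h-2\zeta_1|^2+2\sum_{n\ge2}|\zeta_n|^2\Big)dt .
$$

By (5) and (3), each $\zeta_n$ is bounded and Lipschitz. Thus $h-2\zeta_1$, $\zeta_2$ and $\zeta_3$ are uniformly continuous and square integrable, so they tend to zero.

The derivative

$$
\dot\zeta_2=-2(1+D)\zeta_2+h\zeta_1-\bar h\zeta_3
$$

is uniformly continuous. Since $\zeta_2$ converges, $\dot\zeta_2\to0$. It follows that $h\zeta_1\to0$, and hence $h\to0$. If $D>0$, (5) now gives $\|z(t)\|_X\to0$.

It remains to check (2) for $D>0$ and symmetric unimodal $\mu$. Let $P(\xi)=D/(\pi(D^2+\xi^2))$. For the uniform law on $[-a,a]$,

$$
g_D'(\xi)=\frac{P(\xi+a)-P(\xi-a)}{2a}<0\quad(\xi>0),\qquad g_D''(0)=\frac{P'(a)}a<0 .
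$$

These signs also hold for $a=0$ and persist under mixing. Since $g_D$ is even, (2) follows. ∎

## 5. Stability of synchronization: proof of Theorem C

Again take $D=1$. Let $x>0$ be the field of $f^*$, so its coefficients are the $z_n^*$ of §3.2, with $z_0^*=1$. For $\operatorname{Re}\nu\ge0$, (8) gives $\sum n|z_n^*|^2\le x^2/4$. Iterating the recurrence then gives $|z_n^*|\le C_ln^{-l}$ for every $l$, uniformly in $\nu$.

Put

$$
y=z-z^*,\qquad\eta=h-x=K\int y_1\,d\mu,\qquad B(\eta,z)_n=\tfrac12(\eta z_{n-1}-\bar\eta z_{n+1}).
$$

Then $y$ solves (3) with field $h$ and source $B(\eta,z^*)$. The linearized equation is obtained by replacing that field by $x$.

For $j=0,2$, let $\chi_j(t,\nu)$ be the first coordinate of the solution of (3) with

$$
h=x,\qquad\phi=0,\qquad y_n(0)=\tfrac n2z^*_{n-1+j}.\tag{19}
$$

Define the real continuous kernels

$$
k_j(t)=K\int\chi_j(t,-i\omega)\,d\mu(\omega).
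$$

By Duhamel's formula, the linearized problem reduces to the Volterra equation

$$
\eta=\eta_0+k_0*\eta-k_2*\bar\eta.\tag{20}
$$

Here $\eta_0$ is the field produced by the homogeneous evolution of $y(0)$. By (5),

$$
|k_j(t)|\le Ce^{-t},\qquad|\eta_0(t)|\le Ke^{-t}\|y(0)\|_X .
$$

### 5.1 The response kernels are nonnegative

A smooth function $G$ on $(0,\infty)$ is *completely monotone* (CM) if $(-1)^lG^{(l)}\ge0$ for all $l\ge0$. We use the following standard facts [SSV].

- The CM functions are exactly the Laplace transforms of positive measures.
- They are closed under products, positive mixtures and finite pointwise limits.
- If $G>0$ and $G'$ is CM, then $e^{-G}$ and $1/G$ are CM.

**Lemma 5.** *For $0<\rho\le x$ and $j\in\{0,2\}$, the function $I_{\nu+j}(\rho)/(\nu I_\nu(x))$, $\nu>0$, is CM in $p=\nu^2$.*

*Proof.* By (7) and (11),

$$
\rho R_\nu(\rho)=\frac2\pi\int_0^\infty\frac{\xi^2\big(1-1/F_\xi(\rho)\big)}{p+\xi^2}\,d\xi .
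$$

Thus $R_\nu(\rho)$ is CM in $p$. So is $R_{\nu+1}(\rho)$, because $(p+2\sqrt p+1+\xi^2)^{-1}$ is CM.

Using $\frac2\pi\int_0^\infty\xi^2(p+\xi^2)^{-2}d\xi=\frac1{2\nu}$, we also obtain

$$
\partial_p\big(\nu+\rho R_\nu(\rho)\big)=\frac2\pi\int_0^\infty\frac{\xi^2\,d\xi}{F_\xi(\rho)\,(p+\xi^2)^2},
$$

which is CM. Hence

$$
\frac{I_\nu(\rho)}{I_\nu(x)}=\exp\Big(-\int_\rho^x\big(\nu+uR_\nu(u)\big)\frac{du}u\Big)
$$

is CM. Multiply by $p^{-1/2}$ and, when $j=2$, by $R_\nu(\rho)R_{\nu+1}(\rho)$. ∎

**Lemma 6.** *If $\mu$ is a mixture of centered Gaussians, then $k_j(t)\ge0$ for all $t\ge0$, and $k_j(0)>0$.*

*Proof.* Take $\nu>0$ and let $y$ be the solution specified in (19). The function

$$
Y(t,w)=-\sum_{n\ge1}y_n(t)\frac{(-w)^n}{n!}
$$

is entire in $w$. Equation (3) becomes

$$
\partial_tY=w\Big[\Big(\frac x2-w\Big)Y_{ww}-(\nu+1)Y_w-\frac x2Y\Big].
$$

For $0\le s\le1$, put $w=\frac x2(1-s)$ and $\psi=\nu^{-1}s^{\nu/2}Y$. Then

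$$
\partial_t\psi=\mathcal L_p\psi:=(1-s)\Big[s\psi_{ss}+\psi_s-\Big(\frac p{4s}+\frac{x^2}4\Big)\psi\Big].\tag{21}
$$

The frequency now enters only through a killing rate that is affine in $p=\nu^2$.

The multiplication theorem [N, 10.44.1] states that

$$
\sum_{n\ge0}\frac{(-w)^n}{n!}I_{\nu+j+n}(x)=s^{-(\nu+j)/2}I_{\nu+j}(x\sqrt s).
$$

Hence, for $0<s<1$,

$$
\psi(0,s)=\frac w2\,s^{-j/2}\,\frac{I_{\nu+j}(x\sqrt s)}{\nu I_\nu(x)} .
$$

This is CM in $p$ by Lemma 5.

Let $\psi_l=(-\partial_p)^l\psi$. By Lemma 1, $Y$ is holomorphic in $\nu$ with locally uniform bounds. So $\psi_l$ is continuous on $[0,T]\times[0,1]$. It vanishes at $s=1$ because $Y(t,0)=0$. It vanishes at $s=0$ because $s^{\nu/2}$ dominates every power of $\log s$. Differentiating (21) gives

$$
\partial_t\psi_l=\mathcal L_p\psi_l+l\,\frac{1-s}{4s}\,\psi_{l-1},\qquad\psi_l(0,\cdot)\ge0,
$$

where the last term of the equation is absent for $l=0$.

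We show by induction that $\psi_l\ge0$. A negative minimum would occur at some $t>0$ and $0<s<1$. There the left side would be nonpositive and the right side strictly positive, which is impossible.

Thus $\psi(t,s)$ is CM in $p$. So is

$$
\chi_j(t,\nu)/\nu=\lim_{s\uparrow1}\psi(t,s)/w .
$$

The function $\chi_j(t,\cdot)$ is bounded and continuous on the closed right half-plane, and holomorphic inside. Poisson's formula gives

$$
\frac{\chi_j(t,\nu)}\nu=\frac1\pi\int_{\mathbb R}\frac{\chi_j(t,-i\omega)}{p+\omega^2}\,d\omega=\frac1\pi\int_0^\infty e^{-p\tau}\Big[\int_{\mathbb R}e^{-\tau\omega^2}\chi_j(t,-i\omega)\,d\omega\Big]d\tau .
$$

The bracket is continuous in $\tau>0$. By uniqueness of Laplace transforms it is nonnegative. This proves $k_j\ge0$ for every centered Gaussian, and hence for their mixtures.

Finally, $k_0(0)=K/2$ and $k_2(0)=\frac K2\int z_2^*\,d\mu$. The latter is positive by Lemma 2 with $u=R_{\nu+1}(x)$ and $v=R_\nu(x)$. The hypotheses follow from (8) and (11). ∎

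### 5.2 Linear stability

By rotation invariance, $y_n^\circ=inz_n^*$ is a stationary solution of the linearized problem, with $\eta=ix$. Inserting it in (20) and letting $t\to\infty$ gives

$$
\int_0^\infty(k_0+k_2)\,dt=1.\tag{22}
$$

The real and imaginary parts of (20) decouple. Their characteristic functions are

$$
\Delta_{\rm re}=1-\hat k_0+\hat k_2,\qquad\Delta_{\rm im}=1-\hat k_0-\hat k_2,
$$

where hats now denote Laplace transforms.

If $\operatorname{Re}\lambda\ge0$ and $\lambda\ne0$, Lemma 6 gives $\operatorname{Re}\hat k_0(\lambda)<\hat k_0(0)$ and $|\hat k_2(\lambda)|\le\hat k_2(0)$. By (22), neither characteristic function vanishes there. At the origin,

$$
\Delta_{\rm re}(0)=2\hat k_2(0)>0,\qquad\Delta_{\rm im}(0)=0,\qquad\Delta_{\rm im}'(0)=\int_0^\infty t(k_0+k_2)\,dt>0 .
$$

Both functions are holomorphic for $\operatorname{Re}\lambda>-1$ and tend to $1$ at infinity in $\operatorname{Re}\lambda\ge-1/2$. So, for some $c\in(0,1/2)$, the simple zero of $\Delta_{\rm im}$ at $0$ is the only zero of either function in $\operatorname{Re}\lambda\ge-c$.

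Define the bounded real-linear functional

$$
\ell(y(0))=\frac1{x\,\Delta_{\rm im}'(0)}\int_0^\infty\operatorname{Im}\eta_0(t)\,dt .
$$

This is the generalized collision invariant. Up to a constant factor, it pairs the perturbation with a periodic solution $G$ of the adjoint problem

$$
-G''-(\omega-x\sin\theta)G'=\sin\theta-\operatorname{Im}R_{-i\omega}(x),
$$

as in [DDM].

Write $\ell=\ell(y(0))$. By (20), the Laplace transform of $\eta-ix\ell$ has a removable singularity at $0$. It belongs to the Hardy space $H^2(\operatorname{Re}\lambda>-c)$, with norm at most $C\|y(0)\|_X$. The Paley–Wiener theorem gives

$$
\int_0^\infty e^{2ct}|\eta(t)-ix\ell|^2dt\le C\|y(0)\|_X^2 .
$$

Let $y^{\rm lin}$ denote the linearized solution. The difference $y^{\rm lin}-\ell y^\circ$ solves (3) with field $x$ and source $B(\eta-ix\ell,z^*)$. Hence (6) yields

$$
\|y^{\rm lin}(t)-\ell y^\circ\|_X\le C_1e^{-ct}\|y(0)\|_X.\tag{23}
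$$

### 5.3 Nonlinear stability

Fix $T$ with $C_1e^{-cT}\le1/4$. Let $y$ be the nonlinear perturbation and put $\delta=\|y(0)\|_X$. Estimate (6), applied with the actual field $h$, and Gronwall's lemma give $\|y(t)\|_X\le C_T\delta$ on $[0,T]$.

The difference $d=y-y^{\rm lin}$ solves (3) with field $x$, zero initial datum, and source

$$
B\Big(K\int d_1\,d\mu,\;z^*\Big)+B\Big(K\int y_1\,d\mu,\;y\Big).
$$

Shifts are bounded on $\mathcal H$, so this source has $X$-norm at most $C\|d\|_X+C\|y\|_X^2$. A second application of (6) and Gronwall's lemma gives $\|d(T)\|_X\le C_T\delta^2$.

The rotated state $f^*(\cdot-\ell)$ has coefficient sequence $(e^{in\ell}z_n^*)_n$, which equals $z^*+\ell y^\circ+O(\ell^2)$ in $X$. Also $|\ell|\le C\delta$. With (23), this gives, for small $\delta$,

$$
\|f(T)-f^*(\cdot-\ell)\|_X\le\tfrac14\delta+C_T\delta^2\le\tfrac12\delta .
$$

Rotations are isometries of $X$ and commute with (1), so we can iterate. After $j$ steps, the distance to the current rotated state is at most $2^{-j}\delta$, and the next phase correction is at most $C2^{-j}\delta$. The phase corrections therefore sum to some $\alpha$ with $|\alpha|\le C\delta$. The bound on each intervening time interval completes the proof. ∎
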